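# The sharp range of Weyl's lemma for scalar Euler–Lagrange equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when very weak solutions of $\operatorname{div}A(Du)=0$ have locally finite energy, in every dimension $n\ge2$. We find the exact rate at which $A$ may deviate from the identity. In particular, all $W^{1,1}$ solutions have locally finite energy if $|A(\xi)-\xi|\le2|\xi|/\log|\xi|$ for large $\xi$, and the constant $2$ is optimal. We show that every uniformly elliptic $A$ with at least one nonlinear blow-down has Hölder continuous solutions of infinite energy in every ball. Finally, one-sided bounds on the partial derivatives restore regularity for all integrands with $\lambda I\le D^2f\le\Lambda I$ if and only if $\Lambda/\lambda\le(\sqrt n+1)/(\sqrt n-1)$. This answers a question of Johansson.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be bounded and open. We consider distributional solutions $u\in W^{1,1}_{\rm loc}(\Omega)$ of
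$$\operatorname{div}A(Du)=0.\tag{1}$$
We call $A:\mathbb R^n\to\mathbb R^n$ *elliptic* if it is Lipschitz and $(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^2$ for some $\lambda>0$. The main example is $A=Df$ with $\lambda I\le D^2f\le\Lambda I$.

We say that *Weyl's lemma holds in $W^{1,p}$* if every $W^{1,p}_{\rm loc}$ solution belongs to $W^{1,2}_{\rm loc}$. We say that (1) *has wild solutions in $W^{1,p}$* if, on every $\Omega$, it has infinitely many solutions
$$u\in W^{1,p}(\Omega)\cap\bigcap_{\alpha<1}C^\alpha(\overline\Omega)$$
with the same affine boundary values and with $\int_{\mathcal B}|Du|^2=\infty$ for every ball $\mathcal B\subset\Omega$.

### Previous results

Johansson [J] proved the following for $A=Df$.

* **(A)** If $|Df(\xi)-L\xi|\le C(1+|\xi|^\gamma)$ with $\gamma<1$ and $L$ positive definite, Weyl's lemma holds in $W^{1,1}$. With a right-hand side in $L^\ell$, $1<\ell<n$, solutions lie in $W^{1,\ell^*}_{\rm loc}$, where $\ell^*=n\ell/(n-\ell)$.
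* **(B)** For $n=2$ and any $\lambda<\Lambda$, a particular $f$ with $\lambda I\le D^2f\le\Lambda I$ has Hölder continuous $W^{1,p}$ solutions of infinite energy in every ball, for $p<p_{\lambda,\Lambda}=2\sqrt\Lambda/(\sqrt\lambda+\sqrt\Lambda)$.
* **(C)** If $\Lambda/\lambda<\sqrt{n/(n-1)}$, a solution whose partial derivatives are each bounded on one side lies in $W^{1,2}_{\rm loc}$. He left open whether this pinching condition is necessary.

Results (B) and (C) follow the work of Colombo and Tione [CT] on the $p$-Laplacian. For $p>1$, Bulíček, Diening and Schwarzacher [BDS] developed a $W^{1,p}$ theory assuming only $A(\xi)-L\xi=o(|\xi|)$.

Schikorra and Vincent [SV] recently treated planar fields of linear growth, not necessarily monotone, for which $\lim_{R\to\infty}A(R\xi)/R$ exists. They showed that Calderón–Zygmund estimates hold for all $p\in(1,\infty)$ exactly when this limit is linear and nondegenerate. Their counterexamples to the estimates are Lipschitz solutions of inhomogeneous equations.

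In the plane, $p_{\lambda,\Lambda}$ is the critical exponent for linear equations with measurable coefficients [As, LN, PV, AFS]. Agazzi et al. [Ag] recently proved Iwaniec's conjecture on the Beurling transform, by a method that extends to higher dimensions.

### New results

Call $\psi\in C^\infty([0,\infty))$ *admissible* if it is concave and nondecreasing, $\psi(0)=0$ and $\psi'(0)<1$. Put
$$\Pi_\psi(t)=\exp\Big(-\int_1^t\frac{2\,d\tau}{2\tau-\psi(\tau)}\Big).$$
On $\mathbb R^n\times\mathbb R^n$ define the norm $\|(E,B)\|=\frac12(|E+B|+|E-B|)$. It satisfies
$$\max(|E|,|B|)\le\|(E,B)\|\le|E|+|B-E|.$$
Consider the condition
$$|A(\xi)-\xi|\le\psi\big(\|(\xi,A(\xi))\|\big)+C(1+|\xi|^\gamma)\quad\text{for some }C\text{ and }\gamma\in(0,1).\tag{$H_\psi$}$$

**Theorem 1.** *Let $\psi$ be admissible and $1\le p<2$.*

*(a) If*
$$\int_1^\infty t^{p-1}\Pi_\psi(t)\,dt=\infty,\tag{2}$$
*then Weyl's lemma holds in $W^{1,p}$ for every Borel map $A$ satisfying $(H_\psi)$.*

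*(b) If the integral is finite, there is $f\in C^\infty(\mathbb R^n)$ such that $A=Df$ satisfies $(H_\psi)$ and (1) has wild solutions in $W^{1,p}$. Moreover $\mu I\le D^2f\le\mu^{-1}I$, where $\mu=1-\psi'(0)$.*

The case $\psi=0$ is the hypothesis of (A), after a linear change of variables. The case $\psi(t)=(1-\sqrt{\lambda/\Lambda})\,t$ gives (B), since then $\Pi_\psi(t)=t^{-p_{\lambda,\Lambda}}$. In view of the works above, I claim no novelty for these two extreme cases. Between them lies the threshold for $W^{1,1}$ solutions.

**Corollary 2.** *Consider the condition $|A(\xi)-\xi|\le\kappa|\xi|/\log|\xi|$ for all large $|\xi|$.*

*(a) If $A$ is continuous and satisfies it with $\kappa\le2$, then every $W^{1,1}_{\rm loc}$ solution of $\operatorname{div}A(Du)=h\in L^\ell_{\rm loc}$, $1<\ell<n$, lies in $W^{1,\ell^*}_{\rm loc}$.*

*(b) For each $\kappa>2$, some smooth elliptic $A=Df$ satisfies it and has wild solutions in $W^{1,1}$.*

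The next theorem replaces the particular integrand in (B) by an arbitrary equation that is nonlinear at infinity. A *blow-down* of $A$ is a pointwise limit $A_\infty(\xi)=\lim_i A(R_i\xi)/R_i$ with $R_i\to\infty$. Elliptic maps always have blow-downs, by Arzelà–Ascoli.

**Theorem 3.** *Let $A$ be elliptic, let $A_\infty$ be a blow-down along $(R_i)$, and let $\Gamma\subset\mathbb R^n$ be an open cone. Suppose that*
$$\Big(\sum_kc_k\xi_k\Big)\cdot\Big(\sum_kc_kA_\infty(\xi_k)\Big)<0\quad\text{for some finite family }\xi_k\in\overline\Gamma,\ c_k>0.\tag{3}$$
*Then (1) has wild solutions in $W^{1,1}$ with $Du\in\overline\Gamma$ a.e. If $\sup_iR_{i+1}/R_i<\infty$, the same holds in $W^{1,p}$ for some $p>1$.*

*For $\Gamma=\mathbb R^n$, condition (3) holds if and only if $A_\infty$ is nonlinear.*

**Corollary 4.** *Let $A$ be elliptic.*

*(a) If Weyl's lemma holds in $W^{1,1}$, every blow-down of $A$ is linear.*

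*(b) If $A_\infty(\xi)=\lim_{R\to\infty}A(R\xi)/R$ exists, Weyl's lemma holds in $W^{1,p}$ for all $p>1$ if and only if $A_\infty$ is linear.*

*(c) If $A$ is positively $1$-homogeneous, (3) is necessary and sufficient for the existence of a bounded solution $u\notin W^{1,2}_{\rm loc}$ with $Du\in\overline\Gamma$ a.e.*

For example, a uniformly elliptic Finsler Laplacian satisfies Weyl's lemma in $W^{1,1}$ only if its norm comes from an inner product. Compared with [SV], Theorem 3 assumes monotonicity. In return it holds in all dimensions, gives exact solutions of (1), needs only one subsequential limit, and allows a cone constraint. That constraint lets us settle the question in (C).

**Theorem 5.** *Let $0<\lambda<\Lambda$.*

*(a) Suppose $\Lambda/\lambda\le\frac{\sqrt n+1}{\sqrt n-1}$, and let $f\in C^2$ satisfy $\lambda I\le D^2f\le\Lambda I$. If $u\in W^{1,1}_{\rm loc}$, $\operatorname{div}Df(Du)\in L^1_{\rm loc}$, and each $\partial_ju$ is bounded above or below, then $u\in W^{1,2}_{\rm loc}$.*

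*(b) Suppose $\Lambda/\lambda>\frac{\sqrt n+1}{\sqrt n-1}$. Then there are $p>1$ and a smooth $f$ with $\lambda I\le D^2f\le\Lambda I$ having wild solutions in $W^{1,p}$ with $\partial_ju\ge0$ for all $j$.*

In the plane the threshold is $3+2\sqrt2$, against $\sqrt2$ in (C).

The regularity statements here are qualitative. Also, Theorem 1 is an exact criterion for the class $(H_\psi)$; it does not characterize each individual $A$ for which Weyl's lemma holds in $W^{1,1}$.

## 2. Proof of Theorem 1(a)

A *div–curl pair* is a pair $(E,B)$ with $E=Dv$, $v\in W^{1,1}(\mathbb R^n)$, $B\in L^1(\mathbb R^n;\mathbb R^n)$ and $\operatorname{div}B=0$, where $v$ and $B$ have compact support. In this section we write $s=\|(E,B)\|$. Let $\mathcal P=D\Delta^{-1}\operatorname{div}$ and $\mathcal S=2\mathcal P-I$. The operator $\mathcal S$ is an isometry of $L^2$.

The first lemma is the div–curl form of the inequality for Šverák's function, which underlies Iwaniec's conjecture (see [BM, Ag]). I do not claim it as new. For completeness I prove it, using the obstacle decomposition method of Ouyang, Spector and Stockdale [OSS]; see also [BS].

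**Lemma 6.** *For every div–curl pair and every $t>0$,*
$$\int\min(s,t)^2\le\int|E-B|\min(s,t).$$

*Proof.* By scaling take $t=1$. Put $z=(E-B)/2$ and $w=(E+B)/2$, so that $s=|z|+|w|$. We must show $\int\mathcal L\ge0$, where
$$\mathcal L=2|z|\min(s,1)-\min(s,1)^2=|z|^2-\big(\min(s,1)-|z|\big)^2.$$
This is a Lipschitz function of $(z,w)$, so by mollification we may assume the pair is smooth. Then $w=\mathcal Sz$. The second expression for $\mathcal L$ shows that
$$\mathcal L\ge2|z|-1\ \text{ always},\qquad \mathcal L\ge|z|^2-|w|^2\ \text{ if }|z|\le1.\tag{4}$$

Minimize $J(\Phi)=\int\frac12|D\Phi|^2+|\Phi|-z\cdot\Phi$ over $(H^1\cap L^1)(\mathbb R^n;\mathbb R^n)$. Nash's inequality gives $\|\Phi\|_2\le\varepsilon\|\Phi\|_1+C_\varepsilon\|D\Phi\|_2$. So $J$ is coercive and has a minimizer $\Phi$.

Minimality gives $|\int D\Phi:D\zeta-z\cdot\zeta|\le\|\zeta\|_1$ for all $\zeta\in H^1\cap L^1$. Hence $-\Delta\Phi+g=z$ for some $g$ with $|g|\le1$. Differentiating $J(r\Phi)$ at $r=1$ gives $\int g\cdot\Phi=\int|\Phi|$. Thus $g=\Phi/|\Phi|$ on $O=\{\Phi\ne0\}$.

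Test the equation with $\zeta=\Phi/\sqrt{|\Phi|^2+\varepsilon^2}$, for which $D\Phi:D\zeta\ge0$. Letting $\varepsilon\to0$ yields
$$|O|\le\int_O|z|.$$
Since $\Phi\in H^2_{\rm loc}$, we have $D^2\Phi=0$ a.e. on $O^c$. So $g=z$ on $O^c$, and therefore $g\in L^2$ and $\Phi\in H^2$. Since $\mathcal S\Delta\Phi=2D\operatorname{div}\Phi-\Delta\Phi$, also $\mathcal Sg=w$ on $O^c$. Consequently
$$\int_{O^c}|w|^2\le\int|g|^2=|O|+\int_{O^c}|z|^2.$$
On $O^c$ we have $|z|=|g|\le1$, so (4) gives
$$\int\mathcal L\ge\int_O(2|z|-1)+\int_{O^c}(|z|^2-|w|^2)\ge|O|-|O|=0.\qquad\square$$

**Lemma 7.** *Assume (2). Let $(E,B)\in L^p$ be a div–curl pair with*
$$|E-B|\le\psi(s)+Cs^\gamma+g,\qquad 0<\gamma<1,\quad 0\le g\in L^q_{\rm loc}.$$
*Then $s\in L^r$ whenever $p<r<q$ and $r\le2$.*

*Proof.* **Step 1: the lower order terms.** Choose $\gamma_1\in(\gamma,1)$ with $1+(r-1)/\gamma_1\le q$. For large $t_*$ the function
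$$\tilde\psi(t)=\psi(t)+(t+t_*)^{\gamma_1}-t_*^{\gamma_1}$$
is admissible. The integrands defining $\Pi_{\tilde\psi}$ and $\Pi_\psi$ differ by $O(\tau^{\gamma_1-2})$, so $\tilde\psi$ also satisfies (2).

The function $\tilde g=(|E-B|-\tilde\psi(s))_+$ has compact support, and $\tilde g\le(g+C'-\frac12s^{\gamma_1})_+$. Hence $\tilde g\,s^{r-1}\le C(g+C')^{1+(r-1)/\gamma_1}$, so $\tilde g\,s^{r-1}$ is integrable. After renaming, we may assume
$$|E-B|\le\psi(s)+g,\qquad\psi'>0,\qquad M:=\int g\,s^{r-1}<\infty.$$

**Step 2: a family of inequalities.** Let $d(t)=|\{s>t\}|$. Let $\phi$ be Lipschitz, concave and eventually constant on $[0,\infty)$, with $\phi(0)=0$. Then $\phi(s)=\int\min(s,t)\,d\nu(t)$ for the nonnegative measure $\nu=-\phi''$, and
$$\int\min(s,t)^2\,d\nu(t)=\int_0^s2t\phi'(t)\,dt.$$
Integrate Lemma 6 against $\nu$ and use the layer-cake formula. This gives
$$\int_0^\infty\big[(2t-\psi)\phi'-\psi'\phi\big]\,d(t)\,dt\le\int g\,\phi(s).\tag{5}$$

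The bracket vanishes for the function
$$\phi_0(t)=\exp\int_1^t\frac{k(\tau)}\tau\,d\tau,\qquad k(t)=\frac{\psi'(t)}{2-\psi(t)/t}.$$
Here $k$ is nonincreasing and $0<k<1$. So $\phi_0'=k\phi_0/t$ is nonincreasing, and $\phi_0$ is concave. Logarithmic differentiation shows that
$$\Pi_\psi=\frac{\rm const}{(2t-\psi)\phi_0}.\tag{6}$$
Since $\phi_0(t)\ge t^{k(\infty)}$ for $t\ge1$, condition (2) forces $k(\infty)\le p-1$. Fix $t_0\ge1$ with $k(t_0)<r-1$.

**Step 3: the tail.** Let $m(t)=\int_t^\infty\psi'(\tau)d(\tau)\,d\tau$. We claim that
$$\liminf_{t\to\infty}\phi_0(t)m(t)=0.\tag{7}$$
Otherwise $m\ge c/\phi_0$ on some interval $[t_1,\infty)$, with $c>0$. Since $m\to0$, we get $\phi_0\to\infty$. Thus on $[t_1,\infty)$ the tails of the measure $\psi'(t)d(t)\,dt$ dominate those of $c\,\phi_0'\phi_0^{-2}\,dt$. Integrating the nondecreasing function $t^{p-1}/\psi'(t)$ against both measures gives
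$$\int_{t_1}^\infty t^{p-1}d(t)\,dt\ge c\int_{t_1}^\infty\frac{t^{p-1}\,dt}{(2t-\psi)\phi_0}=\infty,$$
by (6) and (2). This contradicts $s\in L^p$.

**Step 4: conclusion.** For $t_0<T<N$ define
$$\phi(t)=\begin{cases}t_0^{r-2}t,&t\le t_0,\\ t^{r-1},&t_0\le t\le T,\\ T^{r-1}\phi_0(\min(t,N))/\phi_0(T),&t\ge T.\end{cases}$$
Because $1\ge r-1>k(t_0)$, this function is concave and $\phi(t)\le t^{r-1}$.

The bracket in (5) is nonnegative on $[0,t_0]$. It is at least $(r-1-k(t_0))t^{r-1}$ on $[t_0,T]$, vanishes on $[T,N]$, and equals $-\psi'\phi(N)$ beyond $N$. Therefore
$$(r-1-k(t_0))\int_{t_0}^Tt^{r-1}d(t)\,dt\le M+\frac{T^{r-1}}{\phi_0(T)}\,\phi_0(N)m(N).$$
Let $N\to\infty$ along a sequence given by (7), and then let $T\to\infty$. Since $s$ has compact support, $s\in L^r$. $\square$

*Proof of Theorem 1(a).* Condition $(H_\psi)$ implies that $A$ has linear growth. Let $u\in W^{1,p}_{\rm loc}$ solve, more generally, $\operatorname{div}A(Du)=h\in L^p_{\rm loc}$. Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$.

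The function $\rho=\operatorname{div}(\chi A(Du))$ is in $L^p$, has compact support, and has mean zero. Bogovskiĭ's formula on a large ball [G, §III.3] gives a compactly supported field $F$ with
$$\operatorname{div}F=\rho,\qquad|F(x)|\le C\int|\rho(y)|\,|x-y|^{1-n}\,dy.\tag{8}$$
By the inequalities of Young and Sobolev, $g_0=|F|+|uD\chi|$ lies in $L^q$ for every $q<pn/(n-1)$.

Consider the div–curl pair $E=D(\chi u)$, $B=\chi A(Du)-F$. With $s_0=\|(Du,A(Du))\|$ we have $\chi s_0\le s+g_0$. By $(H_\psi)$ and concavity,
$$|E-B|\le g_0+\psi(\chi s_0)+C\big(1+(\chi s_0)^\gamma\big)\le\psi(s)+Cs^\gamma+C'(1+g_0).$$
Lemma 7 gives $u\in W^{1,r}_{\rm loc}$ for all $r<pn/(n-1)$ with $r\le2$. Condition (2) persists when $p$ increases. So for $h=0$, finitely many repetitions give $u\in W^{1,2}_{\rm loc}$. $\square$

**Remark 8 (a standard bootstrap; compare [BDS]).** Let $A$ be continuous with $A(\xi)-L\xi=o(|\xi|)$, where $L\xi\cdot\xi>0$ for $\xi\neq0$. Suppose $u\in W^{1,r}_{\rm loc}$ for some $r>1$, and $\operatorname{div}A(Du)\in L^\ell_{\rm loc}$ with $1<\ell<n$. Then $u\in W^{1,\ell^*}_{\rm loc}$.

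To see this, assume $r<\ell^*$. Discard the skew part of $L$ and change variables so that $L=I$. Write $A(Du)=Du+M(x)Du+G$, with $G$ bounded and $\|M\|_\infty$ as small as we wish. By (8), $v=\chi u$ satisfies
$$Dv+\mathcal P(MDv)=\mathcal P\big(F-\chi G+u(I+M)D\chi\big).$$
The right side is in $L^r\cap L^q$ with $q=\min(r,\ell)^*$. The Neumann series for $(I+\mathcal PM)^{-1}$ converges on both spaces, so $Dv\in L^q$. Finitely many repetitions prove the claim.

## 3. From laminates to wild solutions

For $X=(E,B)\in\mathbb R^{2n}$ let $Q(X)=E\cdot B$, and let $Q(\cdot,\cdot)$ be the associated symmetric bilinear form. Call $X$ *null* if $Q(X)=0$.

*Laminates* are finitely supported probability measures, defined recursively. Dirac masses are laminates. A convex combination of two laminates whose barycenters differ by a null vector is a laminate. Replacing an atom of a laminate by a laminate with that barycenter again gives a laminate.

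In this section $V\subset\mathbb R^{2n}$ is a linear subspace containing the graph of a matrix $L$ with $L\xi\cdot\xi>0$ for $\xi\ne0$. A field is *piecewise constant* if it is constant on each of countably many disjoint open cubes covering almost all of its domain.

We use one known convex integration result ([J, Lemma 5.5]; see also [K, AFS]).

> Let $M$ be a symmetric rank-one matrix, $0<\theta<1$, $\delta>0$, and $U$ a cube. There is a piecewise affine Lipschitz map $y:U\to\mathbb R^n$, vanishing on $\partial U$, with $Dy$ symmetric, such that $Dy$ is within $\delta$ of $(1-\theta)M$ on a set of measure $\theta|U|$ and within $\delta$ of $-\theta M$ a.e. on the rest.

**Lemma 9.** *Let $\sum\theta_j\delta_{X_j}$ be a laminate in $V$ with barycenter $X$. Let $U$ be a cube, $\varepsilon>0$ and $\alpha<1$. There are a Lipschitz function $v$ and a bounded divergence-free field $G$ on $\mathbb R^n$, both zero outside $U$, such that:*

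* *$\|v\|_{C^\alpha}<\varepsilon$, and $X+(Dv,G)$ is piecewise constant with values in $V$;*
* *$U$ is partitioned into sets of measure $\theta_j|U|$ on which this field is within $\varepsilon$ of $X_j$.*

*Proof.* First consider one splitting, in a null direction $(E,B)\in V$. Since $n\ge2$, there is a unit vector $e$ with $E\in\mathbb Re$ and $B\cdot e=0$. Put $a=B-LE$, so that $(0,a)\in V$. For symmetric $M$ define
$$T(M)=\frac1{Le\cdot e}\big(-Ma,\ \operatorname{tr}(LM)\,a-LMa\big)\in V.$$
Since $a\cdot e=-(E\cdot e)(Le\cdot e)$, we have $T(e\otimes e)=(E,B)$.

Take $y$ from the quoted result with $M=e\otimes e$, and extend it by zero. Then $Dy=D^2\varphi$ for some function $\varphi$ on $\mathbb R^n$. The first component of $T(Dy)$ is the gradient of $v=-a\cdot y/(Le\cdot e)$. The second is a multiple of $a\operatorname{div}(LD\varphi)-LD(a\cdot D\varphi)$, which is divergence free.

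For a general laminate, use induction on the number of splittings. On each cube of constancy, use the corresponding sub-laminate, translated by the small error already made. The Lipschitz constants stay bounded. So $\|v\|_{C^\alpha}$ is small if we first divide $U$ into small cubes. $\square$

The following iteration is in the spirit of the frameworks in [KMSX, BKMSV].

**Proposition 10.** *Let $A$ be elliptic, let $K\subset V$ be a closed subset of its graph, and let $p\ge1$. Let $\mathcal U\subset V$ be nonempty and relatively open. Let $\Theta:\mathcal U\to[0,\infty)$ be upper semicontinuous, with $\operatorname{dist}(X,K)^p\le C\Theta(X)$.*

*Suppose that for every $X\in\mathcal U$ and $\varepsilon>0$ there is a laminate $\nu$, supported in $\mathcal U$ and with barycenter $X$, such that*
$$\int|X'-X|^p\,d\nu(X')<C\Theta(X)+\varepsilon,\qquad\int\Theta\,d\nu<\varepsilon,\qquad\int|X'|^2\,d\nu(X')>\frac1\varepsilon,\tag{9}$$
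*where $C$ is independent of $X$ and $\varepsilon$. Then (1) has wild solutions in $W^{1,p}$ with $(Du,A(Du))\in K$ a.e.*

*Proof.* Fix $\varepsilon_0>0$ and start with a constant field $F_1=(Du_1,B_1)\in\mathcal U$. Suppose $F_i=(Du_i,B_i)$ is piecewise constant with values in $\mathcal U$, and $\operatorname{div}B_i=0$. Subdivide so that its cubes, those of *generation $i$*, have diameter at most $1/i$.

On each such cube $U$, apply (9) and Lemma 9. Since $\mathcal U$ is open and $\Theta$ is upper semicontinuous, we obtain a piecewise constant field $F_{i+1}=(Du_{i+1},B_{i+1})$ with values in $\mathcal U$ and
$$\int_U|F_{i+1}-F_i|^p\le\int_U\big(C\Theta(F_i)+2^{-i}\big),\qquad\int_U\Theta(F_{i+1})\le2^{-i}|U|,\qquad\int_U|F_{i+1}|^2\ge i|U|.$$
The perturbations on the different cubes sum in $L^p$, so $\operatorname{div}B_{i+1}=0$. By choosing their Hölder norms summably small, we also arrange
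$$\|u_{i+1}-u_i\|_{C^{i/(i+1)}}\le\varepsilon_02^{-i}.$$

Thus $F_i$ converges in $L^p$ to a field $F=(Du,B)$, with $\operatorname{div}B=0$ and $F\in K$ a.e. So $u$ solves (1). It lies in every $C^\alpha$, $\alpha<1$, and equals $u_1$ on $\partial\Omega$.

Each perturbation has mean zero on its cube, being a compactly supported gradient or divergence-free field. Hence $F_{i+1}$ is the mean of $F$ on each cube of generation $i+1$. By Jensen's inequality, $\int_U|F|^2\ge i|U|$ on every cube $U$ of generation $i$. For large $i$, the cubes of generation $i$ contained in a given ball fill at least half of it. Since $|F|\le C(1+|Du|)$, the energy of $u$ in that ball is infinite.

Finally $0<\|u-u_1\|_\infty\le\varepsilon_0$, and $\varepsilon_0$ is arbitrary. So there are infinitely many such solutions. $\square$

## 4. Proofs of Theorem 1(b) and Corollary 2

We use a staircase laminate, as introduced by Faraco [F], for an integrand of the same separated form as in [J].

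**The integrand.** Define $\beta_0:\mathbb R\to\mathbb R$ by
$$\beta_0(t-\psi(t))=t,\qquad\beta_0(-t)=\psi(t)-t\qquad(t\ge0).$$
Then $\mu\le\beta_0'\le\mu^{-1}$ and $|\beta_0(a)-a|=\psi(\max(|a|,|\beta_0(a)|))$. Let $\beta$ be a mollification of $\beta_0$, shifted by a constant so that $\beta(0)=0$. Then $\beta-\beta_0$ is bounded. Hence
$$f(\xi)=\int_0^{\xi_1}\beta+\tfrac12|\xi'|^2,\qquad\xi=(\xi_1,\xi'),$$
has the required Hessian bounds, and $Df$ satisfies $(H_\psi)$.

Let $V$ consist of the pairs $E=(a,\xi')$, $B=(b,\xi')$. It contains the graph of the identity. The graph of $Df$ is $K=\{b=\beta(a)\}$. Put $\mathcal U=\{b>\beta(a)\}$. All our splittings keep $\xi'$ fixed, so we write points as $(a,b)$. Horizontal and vertical directions are null.

**The staircase.** For integers $j\ge1$ let $P_j=(-j,j)$. Split $P_j$ horizontally into $(\beta^{-1}(j),j)\in K$ and $(-j-1,j)$. Split the latter vertically into $(-j-1,\beta(-j-1))\in K$ and $P_{j+1}$. Denote the weight of $P_{j+1}$ in this step by $\pi_{j+1}/\pi_j$, with $\pi_1=1$. Then
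$$\frac{\pi_{j+1}}{\pi_j}=\frac{j+\beta^{-1}(j)}{j+1+\beta^{-1}(j)}\cdot\frac{j-\beta(-j-1)}{j+1-\beta(-j-1)}=1-\frac2{2j-\psi(j)}+O(j^{-2}).$$
So $\pi_j$ is comparable to $\Pi_\psi(j)$, and $\sum j^{p-1}\pi_j<\infty$ by assumption. Since $2t-\psi(t)\ge(1+\mu)t$, we also have $\pi_{2j}\ge c\pi_j$ and $j^2\pi_j\to\infty$. In particular
$$w_N:=\pi_N^{-1}\sum_{j\ge N}j^{p-1}\pi_j\quad\text{satisfies}\quad w_N\ge cN^p,\qquad\pi_Nw_N\downarrow0.$$

**Verification of (9).** For $X=(a,b)\in\mathcal U$ and positive integers $N>\max(-a,b)$, put
$$q_N=\frac{b-\beta(a)}{N-\beta(a)}\in(0,1),\qquad\Theta(X)=\inf_Nq_Nw_N.$$
The function $\Theta$ is upper semicontinuous, and it tends to zero as $X$ approaches any point of $K$. For these $N$ we have $|a|+|b|\le CN$. So $b-\beta(a)\le Cq_NN$, which gives $\operatorname{dist}(X,K)^p\le C\Theta(X)$.

Choose $N$ nearly attaining the infimum. Split $X$ vertically into $(a,\beta(a))$ and $(a,N)$, the latter with weight $q_N$. Split $(a,N)$ horizontally into $(\beta^{-1}(N),N)$ and $P_N$. Then follow the staircase up to $P_J$.

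The atoms placed on $K$ in step $j$ have total weight at most $Cq_N\pi_j/(j\pi_N)$, and lie within $Cj$ of $X$. The only atom off $K$ is $P_J$. Its weight is $\theta q_N\pi_J/\pi_N$, with $\theta\in(0,1)$ independent of $J$. Therefore
$$\int|X'-X|^p\,d\nu\le Cq_N\big(N^p+w_N+J^p\pi_J/\pi_N\big)\le Cq_Nw_N.$$
As $J\to\infty$, we have $\pi_J\Theta(P_J)\le\pi_Jw_{J+1}\to0$ and $\pi_J|P_J|^2\to\infty$.

Fix a large $J$. Move each of the finitely many atoms on $K$ slightly along its splitting segment into $\mathcal U$. The weights change continuously, and the resulting laminate satisfies (9). Proposition 10 now proves Theorem 1(b). $\square$

*Proof of Corollary 2.* Take an admissible $\psi$ with $\psi(t)=\kappa t/\log t+O(1)$ at infinity. Then
$$\frac2{2t-\psi(t)}=\frac1t+\frac\kappa{2t\log t}+O\Big(\frac1{t\log^2t}\Big).$$
So $\Pi_\psi(t)$ is comparable to $t^{-1}(\log t)^{-\kappa/2}$, and (2) holds for $p=1$ exactly when $\kappa\le2$.

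For (a), the proof of Theorem 1(a) gives $u\in W^{1,r}_{\rm loc}$ for some $r>1$, and Remark 8 applies. For (b), apply Theorem 1(b) with a constant $\kappa'\in(2,\kappa)$, and note that $\|(\xi,Df(\xi))\|=(1+o(1))|\xi|$. $\square$

## 5. Proof of Theorem 3

The idea is as follows. If $Y$ is null and $Q(H,Y)\ne0$, then $H+\sigma Y$ is null for a suitable $\sigma$. So a large multiple of $Y$ can serve as a reservoir that permits splitting in almost any direction. This is a constructive relative of the automatic convexity principle of Kirchheim and Kristensen [KK].

### Step 1: a finite configuration

Subtracting a constant, assume $A(0)=0$. Let $K$ and $K_\infty$ be the graphs of $A$ and $A_\infty$ over $\overline\Gamma$, and let $V$ and $V_\infty$ be their linear spans. Both graphs contain $0$, and $V_\infty\subset V$.

The map $A_\infty$ is also elliptic. By Rademacher's theorem, each of $A$, $A_\infty$ is differentiable at some point of $\Gamma$. So each of $V$, $V_\infty$ contains the graph of a matrix $L$ with $L\xi\cdot\xi\ge\lambda|\xi|^2$.

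Choose finitely many points $x_k=(\xi_k,A_\infty(\xi_k))\in K_\infty$ that include those in (3) and affinely span $V_\infty$. For these put $x_k^i=(\xi_k,A(R_i\xi_k)/R_i)$. With further indices $k$, choose finitely many points $X_k\in K$ that affinely span $V$, and put $x_k^i=X_k/R_i$ and $x_k=0$. Altogether we have indices $k=1,\dots,m$ such that
$$R_ix_k^i\in K,\qquad x_k^i\to x_k,\qquad x_1^i,\dots,x_m^i\text{ affinely span }V.$$
Write $x(a)=\sum a_kx_k$ and $x^i(a)=\sum a_kx_k^i$. Let $\Sigma$ be the set of probability vectors in $\mathbb R^m$ with positive entries.

By (3) and ellipticity, $Q(x(a))$ takes both signs on $\Sigma$. Along a segment joining points of opposite sign it is a polynomial of degree at most two, so it has a simple zero $a^0$. Put $Y=x(a^0)$. Then $Y$ is null. Since the zero is simple, the numbers $h_k=Q(x_k,Y)$ are not all equal.

Reorder the indices: list the $h_k$ in nonincreasing order, and then move the last nonminimal one to the end. Now for each $k<m$, the numbers $h_k,\dots,h_m$ are not all equal, and $h_k$ is their maximum or their minimum. Let $\bar x_k$ be the $a^0$-weighted mean of $x_k,\dots,x_m$. It follows that
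$$Q(x_k-\bar x_{k+1},Y)\ne0\qquad(k<m).\tag{10}$$

### Step 2: splitting with a reservoir

**Lemma 11.** *There are $t\ge1$ and $0<\delta<\min_ka_k^0$ with the following property. Let $a\in\Sigma$, $y_k,Z\in V$ and $\rho>0$ be such that $|a-a^0|$, $|y_k-x_k|$, $|Z-Y|$ and $\rho$ are all less than $\delta$. Put*
$$P(y,s)=\frac{y+sZ}{1+s\rho}.$$
*Then there are $s_k\in(0,2t)$ with $\sum a_ks_k=t$ such that*
$$\sum_k\frac{a_k(1+s_k\rho)}{1+t\rho}\,\delta_{P(y_k,s_k)}$$
*is a laminate with barycenter $P(\sum a_ky_k,t)$.*

*Proof.* Let $\bar y_k$ be the $a$-weighted mean of $y_k,\dots,y_m$, and write $\bar y_k=\mu_ky_k+(1-\mu_k)\bar y_{k+1}$ with $\mu_k=a_k/(a_k+\dots+a_m)$. For $|\sigma|\le s$ set
$$s'=s+(1-\mu_k)\sigma,\qquad s''=s-\mu_k\sigma.$$
Then
$$P(\bar y_k,s)=\frac{\mu_k(1+s'\rho)}{1+s\rho}\,P(y_k,s')+\frac{(1-\mu_k)(1+s''\rho)}{1+s\rho}\,P(\bar y_{k+1},s'').\tag{11}$$
At the limiting parameters $a=a^0$, $y_k=x_k$, $Z=Y$, $\rho=0$, the value of $Q$ on the difference of the two endpoints is
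$$Q(x_k-\bar x_{k+1})+2\sigma\,Q(x_k-\bar x_{k+1},Y).$$
By (10), there is $S\ge1$ such that this has strictly opposite signs at $\sigma=\pm S$, for every $k<m$.

Put $t=mS$. For small $\delta$ the opposite signs persist, uniformly in $s\in[S,2t]$. So some $\sigma\in(-S,S)$ makes (11) a splitting in a null direction.

Start at $s=t$ and apply this for $k=1,\dots,m-1$. Each step changes $s$ by less than $S$, so all values stay in $(S,2t)$. The formulas for the weights and for $\sum a_ks_k$ follow from (11). $\square$

### Step 3: the distant points

The space $V_\infty$ contains a subspace of dimension $n\ge2$ on which $Q$ is positive definite. So there is $H\in V_\infty$ with $Q(H)>0$ and $Q(H,Y)=0$. After scaling, $H=x(b)$ with $\sum b_k=0$ and $|b|<\delta/2$. Note that $Q((1+t)Y\pm H)=Q(H)>0$.

Since $a^0$ is a simple zero, we can choose $a^*\in\Sigma$ with $|a^*-a^0|<\delta/2$ and $|x(a^*)-Y|<\delta$ such that $z=(1+t)x(a^*)$ satisfies
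$$Q(z)<0<Q(z\pm H).\tag{12}$$

Put $\vartheta=t/(1+t)\in[\frac12,1)$ and $r_i=R_i/R_{i+1}$. Passing to a subsequence, indexed by $i\ge0$, we can make
$$\eta=\sup_{i,k}\big(r_i+|x_k^i-x_k|\big)$$
as small as we wish. We always take $\eta\le1/8$. If the ratios $R_{i+1}/R_i$ were bounded, we can keep them bounded: always select the first later term that exceeds a fixed large multiple of the current one.

By the contraction principle, there is a unique bounded sequence $z_i\in V$ with
$$z_i=\frac{x^i(a^*)+\vartheta z_{i+1}}{1+\vartheta r_i}.$$
Since $z=x(a^*)+\vartheta z$, we have $\sup_i|z_i-z|=O(\eta)$. Define
$$Z_i=R_iz_i,\qquad H_i=\frac{R_i\,x^i(b)}{1+\vartheta r_i},\qquad\mathcal O_i=\Big\{R_i\,\frac{x^i(a)+\vartheta z_{i+1}}{1+\vartheta r_i}:a\in\Sigma,\ |a-a^0|<\delta\Big\}.$$
The set $\mathcal O_i$ is convex and contains $Z_i\pm H_i$. It is open in $V$ because the $x_k^i$ affinely span $V$. There is a constant $C_0$, independent of $i$ and $\eta$, such that the points $R_ix_k^i$ and all points of $\mathcal O_i$ have length at most $C_0R_i$.

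Fix $\eta$ small enough that the following two statements hold for all $i\ge1$.

**(I)** *Every point of $\mathcal O_i$ is the barycenter of a laminate whose atoms have the form $(1-q')R_ix_k^i+q'Z_{i+1}$, with $0<q'<1$. These atoms have length at most $CR_i$, and the mean of $q'$ is $\vartheta r_i/(1+\vartheta r_i)$.*

This is Lemma 11, scaled by $R_i$, with $y_k=x_k^i$, $Z=z_{i+1}/(1+t)$ and $\rho=r_i/(1+t)$. Indeed $R_iZ/\rho=Z_{i+1}$, and $q'=s_k\rho/(1+s_k\rho)$.

**(II)** *There is an open neighborhood $\mathcal N_i$ of $Z_i$ in $V$ such that, for all $Z\in\mathcal N_i$ and $|X|\le2C_0R_{i-1}$,*
$$Z\pm H_i\in\mathcal O_i,\qquad|Z|\ge\tfrac12|z|R_i,\qquad Q(Z-X)<0<Q(Z-X\pm H_i).$$

This follows from (12), because $Z_i/R_i-z$, $H_i/R_i-H$ and $X/R_i$ are all $O(\eta)$.

### Step 4: concentration

**Lemma 12.** *Let $X\in V$ with $|X|\le2C_0R_{i-1}$, let $Z\in\mathcal N_i$, and let $0<q<1$. Then $P=(1-q)X+qZ$ is the barycenter of a laminate $(1-q)\delta_X+q\nu$, where $\nu$ is a probability measure on $\mathcal O_i$ with barycenter $Z$.*

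*Proof.* By (II), there are $\sigma',\sigma''\in(0,1)$ such that $Z-X+\sigma'H_i$ and $Z-X-\sigma''H_i$ are null. Put
$$Z'=Z+(1-q)\sigma'H_i,\qquad Z''=Z-\sigma''H_i.$$
Both points lie in $\mathcal O_i$, and $Z=\theta Z'+(1-\theta)Z''$ for some $\theta\in(0,1)$.

The vector $Z'-P=(1-q)(Z-X+\sigma'H_i)$ is null. So $P$ splits into $Z'$, with weight $q\theta$, and the point
$$\frac{(1-q)X+q(1-\theta)Z''}{1-q\theta}.$$
Since $Z''-X$ is null, this point splits into $X$ and $Z''$. $\square$

### Step 5: verification of (9)

A *representation of level $i\ge1$* of a point $P\in V$ is an expression
$$P=(1-q)X+qZ,\qquad X\in K,\quad|X|\le C_0R_{i-1},\quad Z\in\mathcal N_i,\quad0<q<1.$$
Let $\mathcal U$ be the set of points that have a representation. It contains $Z_1/2$. Let $\Theta(P)$ be the infimum of $qR_i^p$ over all representations of $P$.

Perturbing only $Z$ shows that $\mathcal U$ is open in $V$ and that $\Theta$ is upper semicontinuous. Since $|P-X|\le2C_0qR_i$, we have $\operatorname{dist}(P,K)^p\le C\Theta(P)$.

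Fix $\vartheta'\in(\vartheta,1)$, and take $p\ge1$ such that
$$\kappa:=\vartheta'\sup_ir_i^{1-p}<1.$$
The value $p=1$ is always allowed. Some $p>1$ is allowed when the ratios $R_{i+1}/R_i$ are bounded.

Take a representation of $P$ of level $i$. For small $\varepsilon'>0$, the point $X^*=(1-\varepsilon')X+\varepsilon'Z_{i+1}$ satisfies $|X^*|\le2C_0R_{i-1}$, and $P=(1-q)X^*+qZ^*$ for some $Z^*\in\mathcal N_i$. Apply Lemma 12 to this expression, and then apply (I) to the two atoms in $\mathcal O_i$.

We obtain a laminate $(1-q)\delta_{X^*}+q\nu^*$ with barycenter $P$, where $\nu^*$ has barycenter $Z^*$. Every atom $P'$ of this laminate has a representation of level $i+1$, with some parameter $q'$. Write $\mathbb E$ for the mean over the atoms. Then
$$\mathbb Eq'=(1-q)\varepsilon'+q\,\frac{\vartheta r_i}{1+\vartheta r_i}.$$
So for small $\varepsilon'$,
$$\tfrac14r_iq\le\mathbb Eq'\le\vartheta'r_iq,\qquad\mathbb E|P'-P|^p\le CqR_i^p,\qquad\mathbb E|P'|^2\ge q|Z^*|^2\ge cqR_i^2.\tag{13}$$
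The middle estimate uses $|X^*-P|=q|Z^*-X^*|\le CqR_i$ and the bound on the atoms in (I).

Iterate this construction, starting from $P_i=P$. At level $j$ we get a laminate with atoms $P_j$ and parameters $q_j$. By (13) and $r_j\le1/8$,
$$\mathbb E\,q_jR_j^p\le\kappa^{j-i}qR_i^p,\qquad\mathbb E\,q_jR_j^2\ge2^{j-i}qR_i^2.$$
Hence $\mathbb E\,\Theta(P_j)\to0$ and $\mathbb E|P_j|^2\to\infty$. By (13) and Minkowski's inequality, $\mathbb E|P_j-P|^p\le CqR_i^p$ for all $j$.

If the initial representation nearly attains $\Theta(P)$ and $j$ is large, this gives (9). Proposition 10 provides the wild solutions. They satisfy $Du\in\overline\Gamma$ by the definition of $K$.

### Step 6: the case $\Gamma=\mathbb R^n$

If $A_\infty$ is linear, ellipticity excludes (3).

Suppose $A_\infty$ is nonlinear. Then there are vectors with $\xi_1+\xi_2+\xi_3=0$ and $v:=\sum A_\infty(\xi_k)\ne0$. Otherwise $A_\infty$ would be odd, additive and continuous, and hence linear. Take $c_1=c_2=c_3=1$, $\xi_4=-v$ and $c_4=\varepsilon$. The left side of (3) equals $-\varepsilon|v|^2+O(\varepsilon^2)$, which is negative for small $\varepsilon$. $\square$

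## 6. Proofs of Corollary 4 and Theorem 5

We use the mollification argument of [CT, J]. Applying Fatou's lemma in place of a coercivity estimate allows us to include the borderline case. A subscript $\varepsilon$ denotes convolution with a standard nonnegative mollifier.

**Lemma 13.** *Let $A$ be elliptic with $A(0)=0$. Let $u\in W^{1,1}_{\rm loc}\cap L^\infty_{\rm loc}$ and $B=A(Du)$, with $\operatorname{div}B=h\in L^1_{\rm loc}$. If $Du_\varepsilon\cdot B_\varepsilon\ge0$ for all small $\varepsilon$, then $u\in W^{1,2}_{\rm loc}$.*

*Proof.* For a cutoff $\chi\ge0$, the quantity
$$\int\chi\,Du_\varepsilon\cdot B_\varepsilon=-\int u_\varepsilon\,(B_\varepsilon\cdot D\chi+\chi h_\varepsilon)$$
stays bounded as $\varepsilon\to0$. By Fatou's lemma, $\lambda\int\chi|Du|^2\le\int\chi\,Du\cdot B<\infty$. $\square$

*Proof of Corollary 4.* Part (a) follows from Theorem 3.

In (b), if $A_\infty$ is nonlinear, apply Theorem 3 with $R_i=2^i$. If $A_\infty$ is linear, the convergence is uniform on the unit sphere because $A$ is Lipschitz, so Remark 8 applies.

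In (c), sufficiency is Theorem 3. If (3) fails, then $Q\ge0$ on the closed convex hull of the graph of $A$ over $\overline\Gamma$. The field $(Du_\varepsilon,B_\varepsilon)$ takes values in this hull, so Lemma 13 applies. $\square$

*Proof of Theorem 5.* Put $k=(\Lambda-\lambda)/(\Lambda+\lambda)$. The condition in (a) is equivalent to $k\sqrt n\le1$.

(a) Reflect coordinates and subtract an affine function from $u$, so that $\partial_ju\ge0$ for all $j$. Translate the argument of $Df$ accordingly, subtract its value at $0$, and multiply by $2/(\Lambda+\lambda)$. The resulting elliptic field satisfies $|A(\xi)-\xi|\le k|\xi|$.

The function $u_\varepsilon$ is nondecreasing in each variable. So $u_\varepsilon(x)$ lies between its averages over $x-[0,r]^n$ and $x+[0,r]^n$, and hence $u\in L^\infty_{\rm loc}$. Moreover, with $B=A(Du)$,
$$|B_\varepsilon-Du_\varepsilon|\le k\,|Du|_\varepsilon\le k\sum_j\partial_ju_\varepsilon\le k\sqrt n\,|Du_\varepsilon|\le|Du_\varepsilon|.$$
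Thus $Du_\varepsilon\cdot B_\varepsilon\ge0$, and Lemma 13 applies.

(b) Let $e=(1,\dots,1)/\sqrt n$. Each coordinate vector $e_j$ makes the same angle $\theta$ with $e$. Let $\mathcal C$ be the closed convex cone of vectors making an angle at most $\theta/2$ with $e$, and put
$$f_0(\xi)=\frac\lambda2|\xi|^2+\frac{\Lambda-\lambda}2\operatorname{dist}(\xi,\mathcal C)^2.$$
The function $\frac12\operatorname{dist}(\cdot,\mathcal C)^2$ is convex and has a $1$-Lipschitz gradient. Hence $\lambda I\le D^2f_0\le\Lambda I$ a.e. A mollification $f$ of $f_0$ is smooth and has the same bounds. Since $Df-Df_0$ is bounded, $Df(R\xi)/R\to Df_0(\xi)$ as $R\to\infty$.

The nearest point of $\mathcal C$ to $e_j$ lies on the ray bisecting $e$ and $e_j$, and equals $(e+e_j)/2$. Therefore
$$Df_0(e_j)=\frac{\Lambda+\lambda}2\,(e_j-ke),$$
and
$$\Big(\sum_je_j\Big)\cdot\Big(\sum_jDf_0(e_j)\Big)=\frac{n(\Lambda+\lambda)}2\,(1-k\sqrt n)<0.$$
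Apply Theorem 3 with $\Gamma=(0,\infty)^n$ and $R_i=2^i$. $\square$
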